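# Nonperturbative Ward identities for Bose-Einstein condensates: The double zero of the tadpole and real-time relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a homogeneous three-dimensional Bose-condensed gas with a smooth repulsive interaction of arbitrary strength, at nonzero temperature and without any expansion. By averaging the Gibbs state over random local gauge transformations and bounding the entropy this produces, we prove that a symmetry-breaking source $\eta$ increases the condensate by at least a constant times $\sqrt\eta$. Away from phase coexistence the constant is explicit, and at weak coupling it reduces to the value predicted by the resummed one-loop theory. The exact tadpole therefore vanishes at least quadratically at equilibrium, and the Hugenholtz-Pines relation splits into the two identities $\Sigma_{11}(0)=\mu$ and $\Sigma_{12}(0)=0$. We also prove a $1/k$ lower bound on the shell-averaged longitudinal susceptibility, and show that the relaxation time of a uniform perturbation diverges as its amplitude tends to zero.

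## 1. Introduction

Dilute atomic gases were first Bose-condensed in 1995 [1], and box traps [2] now give access to the homogeneous gas for which most exact statements were formulated. The best known of these is the Hugenholtz-Pines theorem [3,4], $\mu=\Sigma_{11}(0)-\Sigma_{12}(0)$, which relates the chemical potential to the self-energies at zero momentum and frequency.

Boyanovsky, Wang, Lee, Yu and Alamoudi [5] obtained this theorem from the real-time equations of motion. Their central object is the tadpole $\mathcal T(z)$, the force on a uniform condensate of complex amplitude $z$. A static source $\eta$ holds the condensate at $\mathcal T(z)=-\eta$, and
$$\frac{\partial\mathcal T}{\partial z}=\mu-\Sigma_{11}(0),\qquad \frac{\partial\mathcal T}{\partial z^*}=-\Sigma_{12}(0).\tag{1.1}$$
They showed that the Ward identity
$$z\,[\mu-\Sigma_{11}(0)]+z^*\,\Sigma_{12}(0)=\mathcal T(z)\tag{1.2}$$
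holds at each order of the loop expansion, whether or not $\mathcal T$ vanishes. This identity fixes the derivative of $\mathcal T$ along the *phase* direction. The derivative along the *amplitude* direction is infrared divergent in the loop expansion, and Ref. [5] left it for later study.

There are well-known predictions for this second derivative. Following Gavoret and Nozières [6], Nepomnyashchy and Nepomnyashchy [7] resummed the divergent diagrams and found $\Sigma_{12}(0)=0$. Hydrodynamic theory [8,9,10] traces this to phase fluctuations. At $T>0$ it predicts a longitudinal susceptibility that diverges as $\eta^{-1/2}$ or $1/k$. The problem has since been treated by the renormalization group [11], with control at every order at $T=0$ [12], and the Ward identities have been extended to higher vertices [13]. Ref. [14] is a review.

These derivations of the infrared behavior rely on a formal series, a truncation or an assumed effective action. Proofs exist for classical ferromagnets, due to Dunlop and Newman and to Lebowitz and Penrose [15], but they use correlation inequalities special to those models. We know of no proof for an interacting quantum gas.

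**Focus and goals.** Our aim is to control the amplitude direction directly from the Hamiltonian. We assume only that $T>0$ and that the equilibrium condensate $\phi_0$ is nonzero. We make no assumption about phonons, clustering or the strength of the coupling.

**Summary of results.** Let $\phi(\eta)$ be the condensate in the presence of the source, in the thermodynamic limit.

(i) Suppose the pressure is differentiable in $\mu$, as it is for all but countably many $\mu$, and let $n$ be the total density. Then
$$\boxed{\ \liminf_{\eta\to0^+}\frac{\phi(\eta)-\phi_0}{\sqrt\eta}\ \ge\ \frac{T}{16\pi}\left(\frac{2m\phi_0}{n}\right)^{3/2}.\ }\tag{1.3}$$
At the exceptional values of $\mu$ the left side is still positive. In all cases the exact tadpole vanishes at least quadratically at $\phi_0$, so the self-energies defined by (1.1) obey
$$\Sigma_{11}(0)=\mu,\qquad \Sigma_{12}(0)=0.\tag{1.4}$$

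(ii) For small $k$, uniformly as $\eta\to0^+$, the static longitudinal susceptibility averaged over $k\le|\mathbf q|\le2k$ is at least $c/k$. Every such shell contains momenta at which $|\Sigma_{11}(\mathbf q)-\mu|+|\Sigma_{12}(\mathbf q)|\le Ck$.

(iii) After the source is switched off, the displacement $\delta=\phi(\eta)-\phi_0$ needs a time of at least $c\,\delta^{-1/2}$ to fall to half its value.

A recent preprint [16] proves condensation in the dilute gas at low positive temperature. We show in the Appendix that its theorem implies $\phi_0>0$. Given that theorem, (i)-(iii) hold in its regime with no further hypothesis.

Section 2 defines the model and collects elementary estimates. Section 3 derives a finite-volume inequality from random gauge transformations. Results (i) and (ii) are proved in Sec. 4 and result (iii) in Sec. 5. Section 6 contains our conclusions. The Appendix proves the self-averaging needed for the constant in (1.3).

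## 2. Preliminaries

### 2.1 The model

We set $\hbar=k_B=1$ and $\beta=1/T$, and place the gas on a torus of side $L$ and volume $V=L^3$. The Hamiltonian is
$$H=\frac1{2m}\int d^3x\,\nabla\psi^\dagger\cdot\nabla\psi+U,\qquad U=\sum_{i<j}v(\mathbf x_i-\mathbf x_j).\tag{2.1}$$
A contact interaction is not defined beyond perturbation theory. We therefore take $v$ smooth, radial and nonnegative, with finite range $r_0$ and $v(0)>0$. The coupling $g=\int v$ is arbitrary.

We use the Hermitian fields
$$X=\psi+\psi^\dagger,\quad Y=-i(\psi-\psi^\dagger),\quad \hat n=\psi^\dagger\psi,\quad \mathbf j=\frac{\psi^\dagger\nabla\psi-\nabla\psi^\dagger\,\psi}{2mi},$$
and write $A(f)=\int fA$ and $\delta A=A-\langle A\rangle$. With a real source $\eta$,
$$K_\eta=H-\mu N-\eta X(1),\qquad \rho=\frac{e^{-\beta K_\eta}}{\mathrm{Tr}\,e^{-\beta K_\eta}},\qquad p_L(\mu,\eta)=\frac TV\ln\mathrm{Tr}\,e^{-\beta K_\eta}.\tag{2.2}$$
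At fixed $L$, polynomials in smoothly smeared fields are bounded by powers of $K_\eta$, so the traces below converge.

The state $\rho$ is translation invariant. Since $K_\eta$ is real in the position representation, $\langle Y\rangle=0$ and $\langle\mathbf j\rangle=0$. We put
$$\phi_L=\langle\psi\rangle=\tfrac12\partial_\eta p_L,\qquad n_L=\langle\hat n\rangle\ge\phi_L^2 .$$
For any state $\gamma$, with entropy $S(\gamma)$ and relative entropy $S(\gamma\|\rho)$, the Gibbs principle reads
$$F_\eta(\gamma)\equiv\mathrm{Tr}\,\gamma K_\eta-TS(\gamma)=-Vp_L+T\,S(\gamma\|\rho)\ \ge\ -Vp_L.\tag{2.3}$$
The letters $c,C$ denote positive constants that are independent of $L$ and of small $\eta$.

### 2.2 The exact tadpole

The functions $p_L$ are convex in $(\mu,\eta)$ and even in $\eta$. By (2.5) below they are locally bounded, uniformly in $L$. We let $L\to\infty$ along any sequence on which they converge, call the limit $p$, and usually suppress the argument $\mu$.

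Let $2\phi(\eta)$ be the right derivative of $p$ in $\eta$. The function $\phi$ is nondecreasing, and $\phi_L\to\phi$ wherever $p$ is differentiable. Bogoliubov's quasi-average is $\phi_0=\phi(0^+)$, which we assume positive. Inverting the static equation $\mathcal T=-\eta$ defines the exact tadpole:
$$\mathcal T(z)=-\frac z{|z|}\,\eta(|z|),\qquad \eta(r)=\inf\{\eta\ge0:\ \phi(\eta)\ge r\}.\tag{2.4}$$
It vanishes for $|z|\le\phi_0$ and obeys (1.2) wherever it is differentiable.

### 2.3 Three elementary estimates

*Stability.* Divide space into small cubes $\Lambda_i$ of fixed size, containing $N_i$ particles. Since $v(0)>0$, we have $U\ge c\sum_iN_i(N_i-1)$. Half of $U$ therefore dominates any multiple of $N$, up to $CV$. Half of the kinetic energy plus $N$ dominates $TS$ up to $CV$, because an ideal gas at negative chemical potential has bounded pressure. Hence
$$F_0(\gamma)\ge c\,\mathrm{Tr}\,\gamma\Big(H+N+\sum_iN_i^2\Big)-CV,\tag{2.5}$$
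on a torus or in a Dirichlet box. Since $X(1)\le N+V$ and $F_\eta(\rho)\le0$, it follows that
$$\langle H\rangle+\langle N\rangle+\sum_i\langle N_i^2\rangle\le CV.\tag{2.6}$$

*Displacements.* Consider a state with particle density $n$ and energy density $e=\mathrm{Tr}\,\gamma H/V$. The unitary shift $\psi\to\psi+h(\mathbf x)$ changes the mean of $K_\eta$ by a term linear in $h$ plus a remainder $r(h)$, with
$$r(h)\le\int\frac{|\nabla h|^2}{2m}+V\|h\|_\infty^2\Big(|\mu|+4gn+\sqrt{2ge}+g\|h\|_\infty^2\Big).\tag{2.7}$$
To see this, write the shifted interaction energy as $\frac12\|B_0+B_1+B_2\|^2$. Here
$$B_0=\psi(\mathbf x)\psi(\mathbf y),\quad B_1=h(\mathbf x)\psi(\mathbf y)+h(\mathbf y)\psi(\mathbf x),\quad B_2=h(\mathbf x)h(\mathbf y),$$
and $\|B\|^2=\iint v\,\mathrm{Tr}\,\gamma B^\dagger B$. The nonlinear part is at most $\|B_0\|\|B_2\|+\|B_1\|^2+\|B_2\|^2$. Then (2.7) follows from $\|B_0\|^2\le2eV$, $\|B_1\|^2\le4gnV\|h\|_\infty^2$ and $\|B_2\|^2\le gV\|h\|_\infty^4$.

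*Static and equal-time fluctuations.* For Hermitian $A$ define the nonnegative quadratic forms
$$(A,A)=\int_0^1d\tau\,\mathrm{Tr}\,\rho^\tau A\rho^{1-\tau}A,\qquad D(A)=\langle[A,[K_\eta,A]]\rangle.$$
Writing these in the eigenbasis of $K_\eta$ and using $y\coth y\le1+y^2/3$ gives [17]
$$\langle A^2\rangle\le(A,A)+\frac\beta{12}D(A),\qquad \big(i[K_\eta,A],\,i[K_\eta,A]\big)=T\,D(A).\tag{2.8}$$

Let $f_{\mathbf q}$, $\mathbf q\ne0$, be the real orthonormal modes. They equal $\sqrt{2/V}\cos\mathbf q\cdot\mathbf x$ for one member of each pair $\pm\mathbf q$ and $\sqrt{2/V}\sin\mathbf q\cdot\mathbf x$ for the other. The operators $X(f_{\mathbf q})$ and $Y(f_{\mathbf q})$ generate displacements, and $D(A)$ is the second derivative of the energy along $e^{i\lambda A}$. Thus (2.7) gives
$$D(X(f_{\mathbf q}))\le C,\qquad D(Y(f_{\mathbf q}))\le C\qquad(q\le1).\tag{2.9}$$

## 3. Random gauge transformations

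The free energy per volume stored in the gas when the source is removed is
$$W_L(\eta)=\frac{F_0(\rho)}V+p_L(0)=2\eta\phi_L-p_L(\eta)+p_L(0).\tag{3.1}$$
A finite linear response would make it of order $\eta^2$. We show that randomizing the phase at long wavelengths already releases an amount of order $\eta^{3/2}$.

### 3.1 The trial state

The unitary $G_\theta=e^{i\hat n(\theta)}$ acts as $G_\theta^\dagger\psi G_\theta=e^{i\theta}\psi$. Therefore
$$\begin{aligned}
&X\to X\cos\theta-Y\sin\theta,\qquad Y\to Y\cos\theta+X\sin\theta,\\
&\mathbf j\to\mathbf j+\hat n\nabla\theta/m,\qquad K_0\to K_0+\mathbf j(\nabla\theta)+\hat n(|\nabla\theta|^2)/2m .
\end{aligned}\tag{3.2}$$
Let $\theta=\sum_{\mathbf q}\theta_{\mathbf q}f_{\mathbf q}$, where the $\theta_{\mathbf q}$ are independent centered Gaussian variables. Their variances $\nu_q$ depend on $|\mathbf q|$ and vanish for $q>Q$. We denote the average by $\mathbb E$ and put
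$$\Gamma(\mathbf x-\mathbf y)=\mathbb E\,\theta(\mathbf x)\theta(\mathbf y),\qquad s=\Gamma(0)=\frac1V\sum_{\mathbf q}\nu_q,\qquad \bar\nu=\max_q\nu_q .$$
The trial state is $\bar\rho=\mathbb E\rho_\theta$, where $\rho_\theta=G_\theta\rho G_\theta^\dagger$. By (3.2), the inequality $F_0(\bar\rho)\ge-Vp_L(0)$ becomes
$$VW_L\ge T\,[S(\bar\rho)-S(\rho)]-\frac{n_L}{2m}\sum_{\mathbf q}q^2\nu_q.\tag{3.3}$$

### 3.2 The entropy gain

The entropy gain is the Holevo information that the gas carries about $\theta$ [18]. We bound it through an estimation error, as is done in quantum metrology [19].

Number the modes with $\nu_q>0$ by $\alpha=1,2,\dots$, and let $\rho^{(\alpha)}=\mathbb E[\rho_\theta|\theta_1,\dots,\theta_\alpha]$. These states run from $\bar\rho$ to $\rho_\theta$, and $S(\rho_\theta)=S(\rho)$. Hence
$$S(\bar\rho)-S(\rho)=\sum_\alpha\mathbb E\,S\big(\rho^{(\alpha)}\big\|\rho^{(\alpha-1)}\big)\ \ge\ \sum_\alpha\mathbb E\,S\big(\mathbb E[\rho_\theta|\theta_\alpha]\,\big\|\,\bar\rho\big).\tag{3.4}$$
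The inequality is the joint convexity of relative entropy, applied to the average over $\theta_1,\dots,\theta_{\alpha-1}$.

By monotonicity of relative entropy, the term belonging to mode $\mathbf q$ is at least the classical mutual information between $\theta_{\mathbf q}$ and the outcome $z_{\mathbf q}$ of any measurement. Each term is bounded separately, so the observables used for different modes need not commute. A Gaussian maximizes entropy at fixed second moment, so this mutual information is at least
$$\frac12\ln\frac{\nu_q}{\mathbb E(\theta_{\mathbf q}-\lambda z_{\mathbf q})^2}\qquad\text{for every real }\lambda.\tag{3.5}$$

Write $f=f_{\mathbf q}$ and define
$$J=i[K_\eta,\hat n(f)]=\mathbf j(\nabla f)+\eta Y(f),\qquad a_q=D(\hat n(f))=\frac{n_L}m(q^2+M^2),\qquad M^2=\frac{2m\eta\phi_L}{n_L}.\tag{3.6}$$
We measure $Z=\mathbf j(\nabla f)+\eta e^{s/2}Y(f)$. This operator is self-adjoint, being the generator of a smooth flow of the particles combined with a displacement. By (3.2),
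$$G_\theta^\dagger ZG_\theta=a_q\theta_{\mathbf q}+J+R,\qquad R=\frac{\delta\hat n(\nabla f\cdot\nabla\theta)}m+\eta\,\delta X(f\theta)+\eta X(fu_1)+\eta Y(fu_2),\tag{3.7}$$
where $u_1=e^{s/2}\sin\theta-\theta$ and $u_2=e^{s/2}\cos\theta-1$.

The fields $u_1$ and $u_2$ have zero mean and are uncorrelated with $\theta$. Their covariances are $\sinh\Gamma-\Gamma$ and $\cosh\Gamma-1$. Thus $\mathbb ER=0$ and $\mathbb E\,\theta_{\mathbf q}\langle R\rangle=0$. Since also $\langle J\rangle=0$,
$$\mathbb E\,\theta_{\mathbf q}z_{\mathbf q}=a_q\nu_q,\qquad \mathbb E\,z_{\mathbf q}^2=a_q^2\nu_q+\Delta_{\mathbf q},\qquad \Delta_{\mathbf q}=\langle J^2\rangle+\mathbb E\langle R^2\rangle .$$
Optimizing $\lambda$ in (3.5) and using (3.3) and (3.4), we obtain
$$W_L\ge\frac1{2V}\sum_{\mathbf q}\left[T\ln\Big(1+\frac{a_q^2\nu_q}{\Delta_{\mathbf q}}\Big)-\frac{n_Lq^2\nu_q}m\right].\tag{3.8}$$
This inequality holds in finite volume for every $\eta>0$.

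### 3.3 The measurement noise

We first bound $\langle J^2\rangle$. By (2.8), $(J,J)=Ta_q$, so it remains to bound $D(J)$. The computation is that of the third-moment sum rule [20].

Put $\mathbf u=\nabla f$, whose $l$th derivatives are bounded by $Cq^{l+1}/\sqrt V$. The operator $\mathbf j(\mathbf u)$ is the second quantization of $-i\mathcal L/m$, where $\mathcal L=\mathbf u\cdot\nabla+\frac12(\nabla\cdot\mathbf u)$. It commutes with $N$. For $q\le1$ the other terms of $K_\eta$ contribute to $D(\mathbf j(\mathbf u))$ as follows.

(a) The kinetic energy gives $[\mathcal L,[\nabla^2,\mathcal L]]$. This is a real symmetric operator $\partial_ib_{ij}\partial_j+b_0$. Its coefficients are bilinear in $\mathbf u$, with two derivatives in $b_{ij}$ and four in $b_0$. The contribution is at most $Cq^4\langle H+N\rangle/V$.

(b) The interaction gives $m^{-2}(\sum_i\mathbf u_i\cdot\nabla_i)^2U$, where $\mathbf u_i=\mathbf u(\mathbf x_i)$. Each pair contributes $m^{-2}$ times
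$$(\mathbf u_i-\mathbf u_j)\cdot(\nabla\nabla v)(\mathbf u_i-\mathbf u_j)+\big[(\mathbf u\cdot\nabla\mathbf u)_i-(\mathbf u\cdot\nabla\mathbf u)_j\big]\cdot\nabla v .$$
This is bounded by $Cq^4/V$ and vanishes beyond the distance $r_0$. The total is at most $Cq^4\sum_i\langle N_i^2\rangle/V$.

(c) The source gives a fixed multiple of $\eta\phi_L\int(\nabla\cdot\mathbf u)^2=\eta\phi_Lq^4$.

Now $D(J)\le2D(\mathbf j(\mathbf u))+2\eta^2D(Y(f))$. With (2.6), (2.8) and (2.9) we find
$$\langle J^2\rangle\le Ta_q+C(q^4+\eta^2).\tag{3.9}$$

To bound $R$, define for $A=\hat n$ or $X$ the structure factor and the long-wavelength variance
$$\mathcal S_A(\mathbf q)=\frac1V\Big\langle\Big|\int e^{-i\mathbf q\cdot\mathbf x}\delta A\Big|^2\Big\rangle,\qquad \mathcal V_A(Q)=\frac1V\sum_{|\mathbf q|\le Q}\mathcal S_A(\mathbf q).$$
For a real function $h$, with $\tilde h(\mathbf q)=V^{-1/2}\int e^{-i\mathbf q\cdot\mathbf x}h$, translation invariance gives
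$$\langle\delta A(h)^2\rangle=\sum_{\mathbf q}|\tilde h(\mathbf q)|^2\mathcal S_A(\mathbf q),\qquad \langle X(h)^2\rangle,\ \langle Y(h)^2\rangle\le4\sum_{\mathbf q}|\tilde h(\mathbf q)|^2\langle\psi_{\mathbf q}^\dagger\psi_{\mathbf q}\rangle+2\int h^2 .\tag{3.10}$$

The functions $f\theta$ and $\nabla f\cdot\nabla\theta$ contain only momenta up to $2Q$. For them $\mathbb E|\tilde h|^2$ is at most $\bar\nu/V$ and $Q^4\bar\nu/V$, respectively. The Fourier transform of $\Gamma^l$ is at most $\bar\nu s^{l-1}$. For $s\le1$ the values of $\mathbb E|\tilde h|^2$ for $fu_1$ and $fu_2$ therefore add up to at most $\bar\nu s/V$, and their values of $\mathbb E\int h^2$ add up to at most $s^2$. Hence
$$\mathbb E\langle R^2\rangle\le4\left[\frac{Q^4\bar\nu}{m^2}\mathcal V_{\hat n}(2Q)+\eta^2\bar\nu\,\mathcal V_X(2Q)+\eta^2(4n_L\bar\nu s+2s^2)\right].\tag{3.11}$$

Finally, let $w\ge0$ have unit integral and be supported in a cube of side $\ell$. When $Q\ell$ is small, $V|\tilde w(\mathbf q)|^2\ge\frac12$ for $q\le2Q$, so
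$$\mathcal V_A(2Q)\le2\langle\delta A(w)^2\rangle.\tag{3.12}$$
Taking $w$ constant on one cube $\Lambda_i$ and using (2.6) and (3.10) shows that both variances are bounded for small $Q$.

## 4. Ward identities beyond the Hugenholtz-Pines theorem

### 4.1 General results

Let $\eta\to0$ through points where $p$ is differentiable. For each $\eta$ choose $L\ge1/\eta$ so large that $p_L(\eta)$, $p_L(0)$ and $\phi_L$ are within $\eta^2$ of their limits. Then $\phi_L\to\phi_0$, $M$ is of order $\sqrt\eta$, and $LM\to\infty$. Moreover $W_L=W+O(\eta^2)$, where $W=2\eta\phi(\eta)-p(\eta)+p(0)$.

Fix a bounded, piecewise continuous function $\zeta(k)\ge0$ supported in $[1/\kappa,\kappa]$, and choose
$$\nu_q=\frac{mT}{n_LM^2}\,\zeta(q/M),\qquad Q=\kappa M .$$
Then $s=O(M)$. Since $a_q\ge n_LM^2/m$, Eqs. (3.9) and (3.11) give
$$\frac{\Delta_{\mathbf q}}{Ta_q}\le1+\epsilon+O(M),\qquad \epsilon=C\kappa^4\|\zeta\|_\infty\big[\mathcal V_{\hat n}(2Q)+\mathcal V_X(2Q)\big],\tag{4.1}$$
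with $C$ independent of $\zeta$. The sum in (3.8) is a Riemann sum in $\mathbf k=\mathbf q/M$, so
$$\frac{W}{TM^3}\ge\frac12\int\frac{d^3k}{(2\pi)^3}\left[\ln\Big(1+\frac{(1+k^2)\zeta(k)}{1+\epsilon}\Big)-k^2\zeta(k)\right]-o(1).\tag{4.2}$$

For arbitrary $\mu$, take $\zeta=t$ on $[1,2]$ and zero elsewhere. The variances are bounded, so $\epsilon\le Ct$ and the integrand on $[1,2]$ is $t+O(t^2)$. A small fixed $t$ gives $W\ge c\,\eta^{3/2}$.

If $p(\mu,0)$ is differentiable in $\mu$, the Appendix shows that $n_L\to n=\partial_\mu p$ and that both variances tend to zero. Then $\epsilon\to0$ for every fixed $\zeta$. We take $\zeta=1/[k^2(1+k^2)]$ on $[1/\kappa,\kappa]$ and let $\kappa\to\infty$ after $\eta\to0$. The right side of (4.2) tends to
$$\frac1{4\pi^2}\int_0^\infty dk\left[\Big(k^2\ln(1+k^{-2})-1\Big)+\frac1{1+k^2}\right]=\frac1{4\pi^2}\Big(-\frac\pi3+\frac\pi2\Big)=\frac1{24\pi}.$$
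Therefore
$$\liminf_{\eta\to0^+}\frac{W(\eta)}{\eta^{3/2}}\ge\frac T{24\pi}\Big(\frac{2m\phi_0}n\Big)^{3/2}.\tag{4.3}$$

To pass from $W$ to $\phi$, note that $[p(\eta)-p(0)]/\eta$ is locally Lipschitz for $\eta>0$. It tends to $2\phi_0$ at the origin and has derivative $W/\eta^2$ almost everywhere. Hence
$$2[\phi(\eta)-\phi_0]=\frac{W(\eta)}\eta+\int_0^\eta\frac{W(\eta')}{\eta'^2}\,d\eta'.\tag{4.4}$$
A bound $W\ge W_0\eta^{3/2}$ thus gives $\phi-\phi_0\ge\frac32W_0\sqrt\eta$. Monotonicity of $\phi$ extends this to the points where $p$ is not differentiable. This proves (1.3), as well as the positivity of its left side for every $\mu$.

Let $\mathcal A>0$ be any number smaller than the left side of (1.3). By (2.4), for $|z|$ close to $\phi_0$,
$$|\mathcal T(z)|\le\mathcal A^{-2}\,(|z|-\phi_0)^2.\tag{4.5}$$
The tadpole is therefore differentiable at equilibrium, and its derivative vanishes in *every* direction. By (1.1) this is (1.4).

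The self-energies also approach these values, in the mean, from outside equilibrium. For almost every real $z=r>\phi_0$, Eqs. (1.1) and (2.4) give
$$\Sigma_{11}-\mu+\Sigma_{12}=\eta'(r),\qquad \Sigma_{11}-\mu-\Sigma_{12}=\eta(r)/r .$$
Both right sides are nonnegative. For small $\delta$, (4.5) then yields
$$\frac1\delta\int_{\phi_0}^{\phi_0+\delta}dr\,\big(|\Sigma_{11}(0)-\mu|+|\Sigma_{12}(0)|\big)\le\frac\delta{\mathcal A^2}\Big(1+\frac\delta{\phi_0}\Big).\tag{4.6}$$

### 4.2 Nonzero momentum

We now treat the opposite order of limits, in which the source is removed before the momentum tends to zero. We claim that, with purely numerical constants,
$$\frac1V\sum_{k\le|\mathbf q|\le2k}\mathcal S_X(\mathbf q)\ \ge\ c\,\Big(\frac{\phi_L^2}{n_L}\Big)^{5}\phi_L^2\Big(\frac{mTk}{n_L}\Big)^2\tag{4.7}$$
whenever $\max(M,C/L)\le k\le\min(n_L^{1/3},\,n_L/mT)$. The proof compares $\rho$ with two slowly rotated copies, a device used by Fröhlich and Pfister [21] to exclude symmetry breaking in two dimensions.

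Fix a smooth, radial, nonzero function $0\le\hat w\le1$ supported in $1\le|\mathbf q|\le2$, and put
$$w(\mathbf x)=\frac1V\sum_{\mathbf q}\hat w(\mathbf q/k)\,e^{i\mathbf q\cdot\mathbf x}.$$
This function is even. For large $kL$ it satisfies $|w|\le Ck^3$ everywhere and $w\ge ck^3$ on a ball of radius $c/k$ about the origin. Let $f(\mathbf x)=f_1(k\mathbf x)$ be supported in that ball, where $f_1$ is a fixed smooth, *odd*, nonzero function with $|f_1|\le1$. For $0<t\le1$ define
$$A_0=X(w),\qquad A_\pm=G_{\pm tf}^\dagger A_0G_{\pm tf}=X(w\cos tf)\mp Y(w\sin tf).$$
Since $[X(h),Y(h')]=2i\int hh'$, these three fields commute by parity. They therefore have a joint probability distribution in $\rho$. They also satisfy
$$A_0-\tfrac12(A_++A_-)=X(h),\qquad h=w(1-\cos tf)\ge0.\tag{4.8}$$

The mean of $X(h)$ is $y=2\phi_L\int h\ge c\phi_Lt^2$. Its second moment is at most
$$4n_L\Big(\int h\Big)^2+2\int h^2\le C\,\frac{n_L}{\phi_L^2}\,y^2,$$
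where we used $k^3\le n_L$. The Cauchy-Schwarz inequality then gives
$$\mathrm{Prob}\{X(h)\ge y/2\}\ge\frac{y^2}{4\langle X(h)^2\rangle}\ge\omega\equiv c\,\frac{\phi_L^2}{n_L}.$$
On this event, (4.8) forces at least one of $|A_0|$, $|A_+|$, $|A_-|$ to be $y/4$ or larger.

The law of $A_\pm$ in $\rho$ is the law of $A_0$ in $\rho_{\pm tf}$. By (2.3) and (3.2),
$$S(\rho_{\pm tf}\|\rho)\le\frac{n_Lt^2}{2mT}\int\big(|\nabla f|^2+M^2f^2\big)\le\frac{Cn_Lt^2}{mTk}.$$
By Pinsker's inequality, probabilities in the two states differ by at most $\sqrt{S/2}$. We choose $t^2=c\,\omega^2mTk/n_L\le1$, so that this difference is at most $\omega/4$. Then
$$\omega\le3\,\mathrm{Prob}\{|A_0|\ge y/4\}+\omega/2,$$
and hence $\langle A_0^2\rangle\ge\omega y^2/96$. By (3.10), $\langle A_0^2\rangle$ is at most the left side of (4.7). This proves the claim.

The static susceptibilities are
$$\chi_\parallel(\mathbf q)=\tfrac\beta2\big(X(f_{\mathbf q}),X(f_{\mathbf q})\big),\qquad \chi_\perp(\mathbf q)=\tfrac\beta2\big(Y(f_{\mathbf q}),Y(f_{\mathbf q})\big).$$
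The mixed response vanishes because $K_\eta$ is real. Dyson's equation at zero Matsubara frequency therefore reads
$$\frac{q^2}{2m}-\mu+\Sigma_{11}(\mathbf q)\pm\Sigma_{12}(\mathbf q)=\frac1{\chi_{\parallel,\perp}(\mathbf q)}.\tag{4.9}$$

Take $k$ small, $0<\eta\le\phi_0k^2/4m$, and $L$ large. Then $\phi_L\ge\phi_0/2$ and $M\le k$. By (2.8) and (2.9), $2T\chi_\parallel\ge\mathcal S_X-C$. The shell contains at most $CVk^3$ momenta, so (4.7) shows that the shell average of $\chi_\parallel$ is at least $c/k$.

Bogoliubov's inequality [22] gives $\chi_\perp\ge2\phi_L^2/a_q\ge c/k^2$ throughout the shell. At any momentum where $\chi_\parallel$ is at least its average, (4.9) now gives $|\Sigma_{11}-\mu|+|\Sigma_{12}|\le Ck$. This proves (ii).

### 4.3 Comparison at one-loop order

The following calculation is formal and is not used in any proof. For real $\phi$, the one-loop tadpole of Ref. [5] is $\phi[\mu-g(\phi^2+2\tilde n+\tilde m)]$, where $\tilde n$ and $\tilde m$ are the normal and anomalous noncondensate densities. With $E=g\phi^2-\mu$, the soft part of these densities is
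$$2\tilde n+\tilde m\simeq\frac T2\int\frac{d^3q}{(2\pi)^3}\frac1{q^2/2m+E}=\text{regular}-\frac{T(2m)^{3/2}}{8\pi}\sqrt E .$$
Resumming by setting $E=\eta/\phi$, the value dictated by (1.2), gives
$$\phi-\phi_0\simeq\frac T{16\pi}\Big(\frac{2m}{\phi_0}\Big)^{3/2}\sqrt\eta .$$
The coefficient is the right side of (1.3) at $n=\phi_0^2$.

More generally, hydrodynamic theory [8,9] predicts equality in (1.3) with $n$ replaced by the superfluid density $n_s\le n$. We therefore expect that neither the exponent nor the factor $1/16\pi$ can be improved.

## 5. Relaxation of a uniform perturbation: An initial value problem

Following Ref. [5], we switch the source off at $t=0$. We take the prepared state to be $\rho$, so that $\rho(t)=e^{-iK_0t}\rho\,e^{iK_0t}$. Let
$$x(t)=\phi_L-\mathrm{Re}\,\mathrm{Tr}\,\rho(t)\psi$$
be the part of the condensate that has been lost. The entropy and the means of $H$ and $N$ are conserved. Hence
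$$F_\eta(\rho(t))-F_\eta(\rho)=2\eta Vx,\qquad \mathrm{Tr}\,\rho(t)\,i[K_\eta,X(1)]=-2V\dot x .$$

Apply to $\rho(t)$ the unitary $e^{i\lambda X(1)}$, which shifts $\psi$ by $i\lambda$. By (2.3), the free energy of the resulting state is at least $F_\eta(\rho)$. With (2.7) this gives, for $|\lambda|\le\sqrt{n_L}$,
$$2\eta x-2\lambda\dot x+b\lambda^2\ge0,\qquad b=|\mu|+5gn_L+\sqrt{2g\langle H\rangle/V}.\tag{5.1}$$

The choice $\lambda=0$ shows that $x\ge0$. Since $x\le2\sqrt{n_L}$, the choice $\lambda=\sqrt{2\eta x/b}$ is allowed when $\eta\le b\sqrt{n_L}/4$. It gives $\dot x\le\sqrt{2b\eta x}$ wherever $x>0$. As $x(0)=0$, we obtain, at all times and in every volume,
$$0\le x(t)\le\tfrac12\,b\,\eta\,t^2.\tag{5.2}$$

Now let $L\to\infty$ at a small $\eta$ where $p$ is differentiable, and put $\delta=\phi(\eta)-\phi_0$. We have $b\le C$ by (2.6), and $\eta\le\delta^2/\mathcal A^2$ by Sec. 4.1. Every limit point $\langle\psi\rangle_t$ of the evolving condensate therefore obeys
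$$1-C\,\delta\,t^2\ \le\ \frac{\mathrm{Re}\,\langle\psi\rangle_t-\phi_0}{\delta}\ \le\ 1.\tag{5.3}$$
This proves (iii). As $\delta\to0$, the normalized perturbation tends to one at every fixed time. The uniform perturbation thus has no nonzero damping rate that is independent of its amplitude.

## 6. Conclusions

Global gauge invariance gives the Ward identity (1.2), which constrains one combination of the self-energies. Random local gauge transformations constrain the other. They give the finite-volume inequality (3.8), from which follow the square-root bound (1.3), the quadratic vanishing of the exact tadpole and the two separate identities (1.4). The same infrared effect appears at nonzero momentum in (4.7) and in real time in (5.3). These statements hold at any coupling and at any nonzero temperature at which the gas is condensed.

Several questions remain open. Our bounds on the response are one-sided, and they involve the total density where the superfluid density is expected. At nonzero momentum we control shell averages rather than each $\mathbf q$. We do not claim that the exponent in (iii) is optimal. Finally, the method relies on thermal entropy, so it does not reach the logarithmic singularity predicted at $T=0$.

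## Appendix A. Self-averaging of the density and the condensate

### A.1 States that nearly minimize the free energy

Let $\gamma$ be a state in a cube $B$ of side $\ell$, with Dirichlet boundary conditions. Fill a large torus with independent copies of $\gamma$, separated by corridors of width $r_0$. Then (2.3) gives, for all $\mu'$ and $t$,
$$F_0(\gamma)-(\mu'-\mu)\langle N\rangle_\gamma-t\langle X(1_B)\rangle_\gamma\ge-(\ell+r_0)^3\,p(\mu',t).\tag{A.1}$$
Call a sequence of such states, with $\ell\to\infty$, *minimizing* if $F_0(\gamma)/\ell^3\to-p(\mu,0)$. By (2.5), a minimizing sequence has $\langle H\rangle_\gamma\le C\ell^3$ and $\langle N^2\rangle_\gamma\le C\ell^6$.

Let $0\le\chi\le1$ be a smooth cutoff supported in $B$. We take it equal to one at distances greater than $\sqrt\ell$ from the boundary, with $|\nabla\chi|\le C/\sqrt\ell$. Put $\xi=X(\chi)/\ell^3$. The Cauchy-Schwarz inequality gives $\langle X(1_B-\chi)\rangle_\gamma=O(\ell^{11/4})$. Letting first $\ell\to\infty$ in (A.1), and then $t\to0^+$ or $\mu'\to\mu^\pm$, we find for every minimizing sequence
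$$\limsup\,\langle\xi\rangle_\gamma\le2\phi_0,\qquad \langle N\rangle_\gamma/\ell^3\to n.\tag{A.2}$$
Here and below, the statements about $N$ assume that $p(\mu,0)$ is differentiable in $\mu$.

Consider a measurement with Hermitian operators $k_\pm$ satisfying $k_+^2+k_-^2=1$. Its outcomes have probabilities $\omega_\pm$ and leave the states $\gamma_\pm=k_\pm\gamma k_\pm/\omega_\pm$. The map $\Psi\mapsto k_+\Psi\oplus k_-\Psi$ is an isometry, and deleting off-diagonal blocks cannot lower the entropy. Hence $S(\gamma)\le\sum_\pm\omega_\pm S(\gamma_\pm)+\ln2$. If $\gamma$ is minimizing and the measurement raises the mean of $K_0$ by $o(\ell^3)$, then
$$\sum_\pm\omega_\pm\big[F_0(\gamma_\pm)+(\ell+r_0)^3p(\mu,0)\big]\le o(\ell^3).\tag{A.3}$$
Each bracket is nonnegative by (A.1). An outcome whose probability stays away from zero therefore defines another minimizing sequence, which again obeys (A.2).

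*Density.* Let $k_+$ project on $N>(n+\varepsilon)\ell^3$ or on $N<(n-\varepsilon)\ell^3$. This costs no energy. The conditioned states violate (A.2), so both probabilities tend to zero.

Next let $k_+$ project on $N>n_1\ell^3$, with $n_1$ large and fixed. By (2.5) the corresponding bracket in (A.3) is at least $c\langle N^2\rangle_{\gamma_+}/\ell^3$. This region thus contributes $o(\ell^6)$ to $\langle N^2\rangle_\gamma$. Together these facts give
$$\mathrm{Var}_\gamma(N)=o(\ell^6).\tag{A.4}$$

*Condensate.* Suppose that $\langle\xi\rangle_\gamma\to2\phi_0$, and put $y=\xi-\langle\xi\rangle_\gamma$. The bound on $\langle N^2\rangle_\gamma$ gives $\langle y^4\rangle_\gamma\le C$. For small fixed $\lambda>0$ take
$$k_+=\cos\Big(\frac{\lambda y}2-\frac\pi4\Big),\qquad k_-=\sin\Big(\frac{\lambda y}2-\frac\pi4\Big),\qquad k_\pm^2=\frac{1\pm\sin\lambda y}2 .$$
Averaged over its outcomes, this measurement is the equal mixture of the two displacements $h=\pm i\lambda\chi/2\ell^3$. Their linear terms cancel, so by (2.7) the energy cost is $O(\ell^{-3})$.

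Since $\omega_+\ge\frac14$, the sequence $\gamma_+$ is minimizing. We also have
$$\langle\xi\rangle_{\gamma_+}-\langle\xi\rangle_\gamma=\frac{\langle y\sin\lambda y\rangle_\gamma}{2\omega_+},$$
so (A.2) implies $\limsup\langle y\sin\lambda y\rangle_\gamma\le0$. The inequality $y\sin\lambda y\ge\lambda y^2-\lambda^3y^4/6$ then gives $\limsup\langle y^2\rangle_\gamma\le C\lambda^2$. As $\lambda$ is arbitrarily small,
$$\mathrm{Var}_\gamma(\xi)\to0.\tag{A.5}$$

### A.2 Application to the Gibbs state

In the limit of Sec. 4.1, choose $\ell$ of order $\eta^{-1/4}$ such that $\ell'=\ell-\sqrt\ell$ divides $L$. Choose $\chi$ so that its translates $\chi_a$ by the lattice of spacing $\ell'$ satisfy $\sum_a\chi_a^2=1$.

We use geometric localization in Fock space [23]. The one-particle isometry $u\mapsto\oplus_a\chi_au$ carries $\rho$ to a state of equal entropy on a product of Fock spaces. Its marginals are translates of a single Dirichlet state $\gamma$. The normal-ordered correlations of $\gamma$ are those of $\rho$ with $\psi$ replaced by $\chi\psi$.

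Summed over the boxes, the particle number is unchanged. The kinetic energy rises by at most $C\langle N\rangle/\ell$, because $\sum_a|\nabla\chi_a|^2\le C/\ell$. The interaction energy does not rise, because $v\ge0$. The entropy does not fall, by subadditivity. Therefore
$$\frac{F_0(\gamma)}{\ell'^3}\le2\eta\phi_L-p_L(\eta)+\frac C\ell\ \to\ -p(\mu,0),$$
and by (A.1) the sequence $\gamma$ is minimizing.

Since $\langle N\rangle_\gamma=n_L\ell'^3$, Eq. (A.2) gives $n_L\to n$. Also $\langle\xi\rangle_\gamma=2\phi_L\ell'^3/\ell^3\to2\phi_0$, so (A.5) applies. Normal ordering gives
$$\mathrm{Var}_\gamma(N)=\langle\delta\hat n(\chi^2)^2\rangle+n_L\!\int(\chi^2-\chi^4),\qquad \mathrm{Var}_\gamma(X(\chi))=\langle\delta X(\chi^2)^2\rangle+\!\int(\chi^2-\chi^4).$$
The integrals are nonnegative, and $Q\ell\to0$. Taking $w=\chi^2/\ell'^3$ in (3.12) and using (A.4) and (A.5), we conclude that $\mathcal V_{\hat n}(2Q)\to0$ and $\mathcal V_X(2Q)\to0$.

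### A.3 The dilute gas

The main theorem of Ref. [16] states the following, in units with $2m=1$. Let $v$ be bounded, measurable, nonnegative, radial, of finite range and not zero almost everywhere. Then there are $n_*,c_*>0$ such that, for $0<n<n_*$ and $0\le T\le n^2$, the canonical Gibbs state on the torus has a zero-momentum fraction of at least $c_*$ in the thermodynamic limit.

In the grand-canonical ensemble, condensation is known to imply $\phi_0>0$ [24]. For the canonical ensemble, choose $\mu$ to be a subgradient of the free energy density at $n$. By the equivalence of ensembles [25], the canonical states form a minimizing sequence on the torus.

The proof of (A.5) applies to them with $\chi=1$ and with (2.3) in place of (A.1). In these states $\langle\xi\rangle=0$ and $\langle\xi^2\rangle=(2\langle N_0\rangle+1)/V$, where $N_0$ is the zero-momentum occupation. If $\phi_0$ were zero, (A.5) would give $\langle N_0\rangle/V\to0$, contradicting the theorem. Hence $\phi_0>0$ for $0<n<n_*$ and $0<T\le n^2$.
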